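\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\let\le\leqslant
\let\ge\geqslant
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title{Dwork-type $q$-supercongruences from modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Zudilin proved Dwork-type $q$-supercongruences, modulo cubes of cyclotomic polynomials, for several Ramanujan-type series by inserting an extra parameter into each. We show that no parameter is needed. If the sum of a $q$-analogue of a series for $1/\pi$ is a modular form, and an elementary decay condition holds, then its truncations satisfy a Dwork-type identity to all orders at roots of unity. This gives the main theorem of Guo and Zudilin for sums of any length and with a much larger modulus, and it applies to new series. For the two principal series of their paper we also compute the error modulo fourth powers. As a result, the exponent $3$ is optimal, and we obtain a $q$-analogue of the supercongruence modulo $p^{4r}$ which they left open.
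\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Dwork \cite{Dw69} discovered that quotients of successive truncations of a hypergeometric series converge $p$-adically. For Ramanujan's series for $1/\pi$,
\begin{equation}\label{rama}
\sum_{k=0}^\infty(\alpha k+\beta)A_k,\qquad
A_k=\frac{(s)_k(\frac12)_k(1-s)_k}{k!^3}\,z^k,
\end{equation}
where $s\in\{\frac12,\frac13,\frac14,\frac16\}$ and $\alpha,\beta,z\in\mathbb Q$ with $\alpha z\ne0$, the convergence is faster than his theory predicts. One expects that
\begin{equation}\label{padic}
\sum_{k=0}^{p^r-1}(\alpha k+\beta)A_k\equiv\chi(p)\,p\sum_{k=0}^{p^{r-1}-1}(\alpha k+\beta)A_k\pmod{p^{3r}}
\end{equation}
with a quadratic character $\chi$; see \cite{Zu09} for $r=1$ and \cite{Sw15} for general $r$.

Guo \cite{Gu20d} and Guo and Zudilin \cite{GZ21} proved instances of \eqref{padic} through $q$-analogues. We write $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$, $(a,b;q)_k=(a;q)_k(b;q)_k$ and $[n]=[n]_q=(1-q^n)/(1-q)$, and $\Phi_n(q)$ is the $n$-th cyclotomic polynomial. Two rational functions are congruent modulo a polynomial if it divides the numerator of their difference in lowest terms. For real $x>0$ put
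\begin{gather}
c_k(q)=[8k+1]\frac{(q;q^2)_k^2(q;q^2)_{2k}}{(q^6;q^6)_k^2(q^2;q^2)_{2k}}q^{2k^2},\qquad
S(x;q)=\sum_{0\le k<x}c_k(q),\label{ck}\\
D_n(x;q)=S(nx;q)-\Bigl(\frac{-3}n\Bigr)q^{(1-n)/2}[n]\,S(x;q^n).\notag
\end{gather}
The main result of \cite{GZ21}, Theorem 1.1 there, says that for $n>1$ coprime to $6$,
\begin{equation}\label{GZ}
D_n(n^{r-1};q)\equiv D_n(n^{r-1}/2;q)\equiv0\quad\Bigl(\operatorname{mod}\ [n^r]\prod_{j=1}^r\Phi_{n^j}(q)^2\Bigr).
\end{equation}
Its proof, by the `creative microscoping' of \cite{GZ19}, depends on a summation formula with a well-placed extra parameter. Further Dwork-type $q$-congruences are due to Wang and Yue \cite{WY21}, Ni \cite{Ni21}, Guo \cite{Gu23}, and Wei and Wang \cite{WW26}. As far as we know, each of them rests on formulas special to the series, and none goes beyond cubes of cyclotomic polynomials.

Our main theorem derives such congruences from the modularity of the infinite sum. Let $\ell$ be an even positive integer and $\chi$ a real Dirichlet character modulo $\ell$. Consider terms
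\begin{equation}\label{uk}
u_k(q)=A_k(q)R(q,q^k),\qquad
A_k(q)=(\pm1)^kq^{\delta k^2}\prod_i(q^{d_i};q^{d_i})_{h_ik}^{e_i}.
\end{equation}
Here the product is finite, $\delta,e_i\in\mathbb Z$, and $d_i,h_i$ are positive integers with $d_i\mid\ell$ and $\sum_ie_ih_i=0$. The function $R(q,X)$ is a Laurent polynomial over $\mathbb Q$ divided by a product of factors $\Phi_h(q^iX^j)$ with $h>1$, $h\mid\ell$ and $i,j\ge0$. Put
$$
Z(X)=X^{2\delta}\prod_i(1-X^{d_ih_i})^{e_ih_i},\qquad
\gamma=\delta+\frac14\sum_ie_id_ih_i^2,
$$
so that $Z(X)=X^{4\gamma}Z(1/X)$. We call $\sum_{k\ge0}u_k(q)$ a \emph{modular $q$-analogue} of \eqref{rama} if
\begin{itemize}
\item[(a)] $A_k(q)\to A_k$ and $R(q,q^k)/(1-q)\to\alpha k+\beta$ as $q\to1$, for every $k$;
\item[(b)] $\sup_{0<X<1}Z(X)<1$;
\item[(c)] for $q=e^{2\pi i\tau}$ the series converges to a modular form of weight $-1$ and character $\chi$ on $\Gamma_0(\ell)$, with poles allowed at the cusps.
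\end{itemize}
Condition (b) is a $q$-version of $|z|<1$. For $y>0$, let $\Delta(y)$ be the number of entries of $(s,\frac12,1-s)$ that do not exceed $y+1-\lceil y\rceil$. Thus $\Delta(y)=3$ for integers $y$, and $\Delta(y)=0$ for $y<s$.

\begin{theorem}\label{main-1}
Let $\sum u_k(q)$ be a modular $q$-analogue of \eqref{rama}, and put $U(x;q)=\sum_{0\le k<x}u_k(q)$. Let $n>1$ be coprime to $\ell$.

{\rm(i)} Let $\zeta$ be a root of unity of order $m$ coprime to $\ell$. There are polynomials $P_2,P_3,\dots$ over $\mathbb Q(\zeta)$ such that, for all integers $N\ge1$,
\begin{equation}\label{exact}
U(mN;\zeta e^{-t})=\chi(m)\,mt\sum_{k=0}^{N-1}(\alpha k+\beta)A_k+N^3A_N\sum_{i\ge2}P_i(N)t^i
\end{equation}
in $\mathbb Q(\zeta)[[t]]$. Moreover, $P_2=\chi(m)m^3\alpha\gamma/(1-z)$.

{\rm(ii)} If $\gamma=0$, then for every real $x>0$,
\begin{equation}\label{dwork}
U(nx;q)\equiv\chi(n)U(x;q^n)\quad\Bigl(\operatorname{mod}\prod_{\gcd(d,\ell)=1}\Phi_{nd}(q)^{\Delta(x/d)}\Bigr).
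\end{equation}
If $x=N$ is an integer coprime to $\ell$, the congruence also holds modulo $[nN]\prod_{d\mid N}\Phi_{nd}(q)^2$.

{\rm(iii)} If $\gamma\ne0$, $d\mid N$ and $\gcd(d,\ell)=1$, then $\Phi_{nd}(q)$ divides $U(nN;q)-\chi(n)U(N;q^n)$ exactly twice.
\end{theorem}

Part (i) is a congruence modulo every power of $\Phi_m(q)$: the classical partial sum occurs at first order only, and every later coefficient is a single hypergeometric term in $N$.

After a normalization, the series \eqref{ck} is a modular $q$-analogue with $s=\frac14$ and $\gamma=0$ (see Section~\ref{sec3}). Hence $D_n(x;q)$ is divisible by the modulus in \eqref{dwork}. For fixed $n$ and $x=n^{r-1}$, the degree of this modulus is of order $n^{2r}$, against $n^r$ in \eqref{GZ}. For example, \eqref{GZ} gives the factor $\Phi_5^3\Phi_{25}^3$ of $D_5(5;q)$, and \eqref{dwork} gives
$$
\Phi_5^3\,\Phi_{25}^3\,\Phi_{35}^2\,\Phi_{55}\,\Phi_{65}\,\Phi_{85}\,\Phi_{95}.
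$$

The next theorem finds the true exponent of every factor of the modulus in \eqref{GZ}, for both truncations.

\begin{theorem}\label{main-2}
Let $n,m>1$ be coprime to $6$, let $L\ge1$ be an integer, and suppose that $m\mid nL$. Then $\Phi_m(q)$ divides $D_n(L/2;q)$ exactly three times if $n\mid m$, and exactly once otherwise. In the first case put $K=nL/m$ and $M=\lceil K/2\rceil$. Then, modulo $\Phi_m(q)^4$,
\begin{multline}\label{fourth}
D_n(L/2;q)\equiv96M^3(2M-1)A_M\Bigl(\frac{-3}m\Bigr)q^{(1-m)/2}[m](1-q^m)^2\\
\times\sum_{\substack{0<j<m/2\\ n\nmid j}}w_j\,\frac{q^{3j}(1+q^{6j})}{(1-q^{6j})^2},
\end{multline}
where $A_M$ is formed with $s=\frac14$, $z=\frac19$, and
$$
w_j=\begin{cases}(2K+1)/(2K-2)&\text{if $K$ is even and $j>m/6$},\\
(2K-2)/(2K+1)&\text{if $K$ is odd and $j>m/3$},\\ 1&\text{otherwise}.\end{cases}
$$
\end{theorem}

The second principal result of \cite{GZ21}, Theorem 1.2 there, is the analogue of \eqref{GZ} for the divergent series $\sum[3k+1]B_k(q)$, where
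$$
B_k(q)=\frac{(q;q^2)_k^3\,q^{-\binom{k+1}2}}{(q;q)_k^2(q^2;q^2)_k}.
$$
It yields the conjecture of Guo \cite{Gu20a}, that for odd primes $p$
\begin{equation}\label{p4r}
\sum_{k=0}^{p^r-1}(3k+1)\frac{(\frac12)_k^3}{k!^3}4^k\equiv p\sum_{k=0}^{p^{r-1}-1}(3k+1)\frac{(\frac12)_k^3}{k!^3}4^k\pmod{p^{4r-\delta_{p,3}}},
\end{equation}
only modulo $p^{3r}$; here $\delta_{p,3}$ is the Kronecker delta. One more term accounts for the missing power.

\begin{theorem}\label{main-3}
Let $n>1$ be odd, let $N\ge1$, and let $N_0$ be the largest odd divisor of $N$. Then, modulo $[nN_0]\prod_{d\mid N_0}\Phi_{nd}(q)^3$,
\begin{multline}\label{div4}
\sum_{k=0}^{nN-1}[3k+1]B_k(q)\equiv q^{(1-n)/2}[n]\sum_{k=0}^{N-1}[3k+1]_{q^n}B_k(q^n)\\
-q^{(1-nN_0)/2}[nN]^3B_{nN}(q)\sum_{\substack{0<j<nN\\ n\nmid j}}\frac{q^j}{[j]^2}.
\end{multline}
For $d\mid N_0$, the last term is divisible by $\Phi_{nd}(q)$ exactly three times. Furthermore, \eqref{p4r} is true.
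\end{theorem}

For $N=1$, \eqref{div4} is equivalent to a theorem of Guo \cite{Gu20b}.

The proof of Theorem~\ref{main-1} develops an idea of Guo and Zudilin \cite{GZ19}, who obtained congruences modulo $\Phi_m(q)$ from radial limits of an infinite sum. Higher terms of expansions at roots of unity were used for $q$-binomial coefficients by Zudilin \cite{Zu19}, and the reduction of polynomials by telescoping is a standard tool (compare \cite{HMZ21}). The new step is to invoke a transcendence theorem of Schneider, which turns each coefficient of the radial expansion into an identity between the summands. Theorems~\ref{main-2} and~\ref{main-3} are proved by rational interpolation in the parameter of \cite{GZ19,GZ21}.

Section~\ref{sec2} contains the proofs. In Section~\ref{sec3} we apply Theorem~\ref{main-1} to the series with $8k+1$, $28k+3$ and $42k+5$. Section~\ref{sec4} lists what remains open.

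\section{Proofs of the main theorems}\label{sec2}

\subsection{Proof of Theorem \ref{main-1}}
Fix $\zeta$ of order $m\ge1$ coprime to $\ell$, and put $q=\zeta e^{-t}$. Condition (a) gives $A_k=(\pm1)^k\prod_i\bigl(d_i^{h_ik}(h_ik)!\bigr)^{e_i}$. Computing $A_{k+1}/A_k$ in two ways, we get
$$
\pm\prod_i\prod_{r=1}^{h_i}\bigl(d_ih_i(k+r/h_i)\bigr)^{e_i}=z\,\frac{(k+s)(k+\frac12)(k+1-s)}{(k+1)^3}.
$$
Thus $|z|=\lim_{X\to1}Z(X)<1$. Also, for $0<\sigma<1$, the integer $\mu(\sigma)=\sum_{i:\,h_i\sigma\in\mathbb Z}e_i$ is the multiplicity of $\sigma$ in $(s,\frac12,1-s)$; in particular $\mu(\sigma)\ge0$. The factor $R(q,q^k)$ is regular at $\zeta$, so
\begin{equation}\label{landau}
\ord_{q=\zeta}u_k(q)\ge\sum_ie_i\lfloor h_ik/m\rfloor=\sum_{0<\sigma\le\{k/m\}}\mu(\sigma),
\end{equation}
where $\{\cdot\}$ is the fractional part. We group the terms into blocks $V_k(t)=\sum_{j=0}^{m-1}u_{mk+j}(q)$.

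\begin{lemma}\label{lem:block}
There are polynomials $g_0,g_1,\dots$ over $\mathbb Q(\zeta)$ with $V_k(t)=A_k\sum_{i\ge0}g_i(k)t^i$ for all $k\ge0$. The polynomial $g_0$ is constant. If $g_0=0$, then $\deg g_1\le1$ and $\deg(g_2+\gamma m^2k^2g_1)\le2$.
\end{lemma}

\begin{proof}
Write $V_k=A_kE_kY_k$, where
$$
E_k(t)=\frac{A_{mk}(q)}{A_k},\qquad Y_k(t)=\sum_{j=0}^{m-1}R(q,q^{mk+j})\frac{A_{mk+j}(q)}{A_{mk}(q)}.
$$
Let $f_r(x)=(1-\zeta^re^{-x})/(1-\zeta^r)$ if $m\nmid r$, and $f_r(x)=(1-e^{-x})/x$ if $m\mid r$, so that $f_r(0)=1$. Since $m$ is odd, $\prod_{r=1}^{m-1}(1-\zeta^{d_ir})=m$ and $\sum e_ih_i=0$, we have
\begin{equation}\label{Ek}
E_k(t)=e^{-\delta m^2k^2t}\prod_i\prod_{r=1}^{h_imk}f_{d_ir}(d_irt)^{e_i}.
\end{equation}
A sum over $1\le r\le h_imk$ of a power of $r$ times an $m$-periodic function is a polynomial in $k$. Hence the Taylor coefficients of $\log E_k$, and of $E_k$, are polynomials in $k$. The mean of $f_r'(0)$ over a period is $-\frac12$, so the coefficient of $t$ in $E_k$ is $-\gamma m^2k^2$ plus a polynomial of degree at most $1$.

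The quotient $A_{mk+j}(q)/A_{mk}(q)$ equals $\pm q^{\delta(2mkj+j^2)}$ times the product of the factors $(1-q^{d_i(h_imk+r)})^{e_i}$ with $1\le r\le h_ij$. Such a factor has a zero or pole at $t=0$ only when $m\mid r$. In that case $1-q^{d_i(h_imk+r)}$ is $(k+\sigma)t$, with $\sigma=r/(mh_i)$, times an invertible power series in $t$ and $kt$. The quotient is therefore $\prod_{0<\sigma\le j/m}((k+\sigma)t)^{\mu(\sigma)}$ times a convergent power series in $t$ and $kt$. As $\mu(\sigma)\ge0$, we obtain
\begin{equation}\label{Yk}
Y_k(t)=\Psi(t,kt),
\end{equation}
with $\Psi$ holomorphic at the origin, independent of $k$, and defined over $\mathbb Q(\zeta)$. So the coefficient of $t^i$ in $Y_k$ has degree at most $i$ in $k$. Multiplying the two expansions proves the lemma.
\end{proof}

\begin{lemma}\label{lem:asym}
For every $I\ge1$, as $t\to0^+$,
$$
\sum_{k=0}^\infty u_k(\zeta e^{-t})=\sum_{i<I}t^i\sum_{k=0}^\infty g_i(k)A_k+O(t^I).
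$$
\end{lemma}

\begin{proof}
By \eqref{Ek} and \eqref{Yk} there is $c>0$ such that $E_kY_k$ is holomorphic on the disc $|t|\le2c/(k+1)^2$ and bounded there independently of $k$. For $0<t\le c/(k+1)^2$, Cauchy's estimate gives
$$
V_k(t)-A_k\sum_{i<I}g_i(k)t^i=O\bigl(|A_k|(k+1)^{2I}t^I\bigr),
$$
and these errors add up to $O(t^I)$ because $|z|<1$. The remaining indices satisfy $k+1>(c/t)^{1/2}$. It therefore suffices to show that $V_k(t)=O(\kappa^k)$ for some $\kappa<1$, uniformly for small $t>0$.

Let $k\ge1$ and $X=e^{-mkt}$. For $1\le r\le h_im$ we have
$$
1-q^{d_i(h_imk+r)}=(1-\zeta^{d_ir}X^{d_ih_i})\bigl(1+O(t+1/k)\bigr).
$$
Indeed, if $m\nmid r$ the first factor on the right is bounded away from zero, and if $m\mid r$ we use $X^{-d_ih_i}-1\ge d_ih_imkt$. Taking the product gives
$$
\bigl|A_{m(k+1)}(q)/A_{mk}(q)\bigr|=Z(X^m)\bigl(1+O(t+1/k)\bigr).
$$
By (b), $A_{mk}(q)=O(\kappa_1^k)$ for some $\kappa_1<1$, uniformly for small $t>0$.

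In $A_{mk+j}(q)/A_{mk}(q)$, the factors with $m\nmid r$ have absolute values between positive constants. Those with $m\mid r$ are all of order $\min(1,(k+1)t)$, and at least as many of them are in the numerator as in the denominator. The denominator of $R$ is bounded away from zero, since $\Phi_h$ has no zero on the segment from $0$ to an $m$-th root of unity. Hence $Y_k(t)=O(e^{Ckt})$ for a constant $C$, and the required bound follows.
\end{proof}

We use Schneider's theorem \cite{Sc37} in the following form: if $\omega$ is a non-zero period of a Weierstrass function with algebraic invariants, and $\eta$ is the corresponding quasi-period, then $\omega$ and $\eta$ are linearly independent over $\overline{\mathbb Q}$.

\begin{lemma}\label{lem:indep}
The numbers $\sum_{k\ge0}k^jA_k$, $j=0,1,2$, are linearly independent over $\overline{\mathbb Q}$.
\end{lemma}

\begin{proof}
Let $F(z)={}_2F_1(\frac s2,\frac{1-s}2;1;z)$ and $\vartheta=z\,d/dz$. By Clausen's formula the three numbers are $F^2$, $2F\vartheta F$ and $2(\vartheta F)^2+2F\vartheta^2F$. The hypergeometric equation expresses $\vartheta^2F$ as a rational combination of $F$ and $\vartheta F$. A linear relation would thus give a non-zero quadratic form over $\overline{\mathbb Q}$ vanishing at $(F,\vartheta F)$. Then $F(z)$ and $F'(z)$ would be linearly dependent over $\overline{\mathbb Q}$.

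Now $F(4x(1-x))=y(x):={}_2F_1(s,1-s;1;x)$, and the number $x=(1-\sqrt{1-z})/2$ is algebraic and different from $0,\frac12,1$. For $s=\frac12,\frac13,\frac14,\frac16$, the equation of $y$ is the classical Picard--Fuchs equation of the invariant differential on the respective curve
\begin{gather*}
Y^2=X(X-1)(X-x),\qquad Y^2+XY+\tfrac x{27}Y=X^3,\\
Y^2+XY=X^3+\tfrac x{64}X,\qquad Y^2+XY=X^3-\tfrac x{432}.
\end{gather*}
Up to a common constant factor, $y$ and $y'$ are the integrals of this differential and of its Gauss--Manin derivative over the cycle that vanishes at $x=0$. The Wronskian is non-zero for $x\ne0,1$, so the two classes form a basis of the de Rham cohomology over $\overline{\mathbb Q}$. Hence $(y,y')$ is proportional to the image of some $(\omega,\eta)$ under a matrix in $GL_2(\overline{\mathbb Q})$, and Schneider's theorem excludes the dependence.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main-1}}]
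Let $G(\tau)$ be the modular form in (c), and let $\Pi$ be the sum \eqref{rama}. For $m=1$, condition (a) gives $g_0=0$ and $g_1=\alpha k+\beta$. By Lemma~\ref{lem:asym}, $G(\tau)/\tau\to-2\pi i\Pi$ as $\tau\to0$ along the imaginary axis. By (c), $G(\tau)/\tau$ is a Laurent series in $e^{-2\pi i/(\ell\tau)}$ with finitely many negative powers. It is therefore a power series with constant term $-2\pi i\Pi$.

For $\zeta=e^{2\pi ih/m}$, choose $\bigl(\begin{smallmatrix}a&h\\c&m\end{smallmatrix}\bigr)\in\Gamma_0(\ell)$ and define $\tau$ by $\tau/(c\tau+m)=imt/(2\pi)$. Then
$$
\frac{a\tau+h}{c\tau+m}=\frac hm+\frac{it}{2\pi},\qquad -\frac1\tau=\frac cm+\frac{2\pi i}{m^2t}.
$$
Consequently, for every $I$,
\begin{equation}\label{cusp}
\sum_{k=0}^\infty u_k(\zeta e^{-t})=\frac{\chi(m)G(\tau)}{c\tau+m}=\chi(m)\,m\Pi\,t+O(t^I).
\end{equation}

The operator
$$
(\nabla P)(k)=z(k+s)(k+\tfrac12)(k+1-s)P(k+1)-k^3P(k)
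$$
raises the degree of a polynomial by $3$ and multiplies its leading coefficient by $z-1$. So we may write $g_i=r_i+\nabla P_i$ with $\deg r_i\le2$, and telescoping gives
\begin{equation}\label{tele}
\sum_{k=0}^{N-1}g_i(k)A_k=\sum_{k=0}^{N-1}r_i(k)A_k+N^3A_NP_i(N).
\end{equation}
Let $N\to\infty$ and compare Lemma~\ref{lem:asym} with \eqref{cusp}. We find that $\sum_{k\ge0}r_i(k)A_k$ equals $\chi(m)m\Pi$ for $i=1$ and is zero otherwise. Lemma~\ref{lem:indep} now forces
$$
r_1=\chi(m)\,m(\alpha k+\beta),\qquad r_i=0\quad(i\ne1).
$$
By Lemma~\ref{lem:block}, $P_0=0$ and so $g_0=0$. The same lemma then gives $P_1=0$, $g_1=r_1$ and $(z-1)P_2=-\chi(m)m^3\alpha\gamma$. Together with \eqref{tele}, this proves (i).

Next let $m=nd$ with $\gcd(d,\ell)=1$. Then $q^n=\zeta^ne^{-nt}$, and $\zeta^n$ has order $d$. Applying (i) at $\zeta$ and at $\zeta^n$, we get for each integer $N'\ge1$
\begin{equation}\label{diff}
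U(mN';q)-\chi(n)U(dN';q^n)=\chi(m)\frac{\alpha\gamma}{1-z}\Bigl(1-\frac1n\Bigr)(mN')^3A_{N'}t^2+O(t^3).
\end{equation}
The choice $N'=N/d$ proves (iii). For \eqref{dwork} take $N'=\lceil x/d\rceil$. By \eqref{landau}, the terms $u_k(q)$ with $nx\le k<mN'$ and the terms $u_k(q^n)$ with $x\le k<dN'$ are $O(t^{\Delta(x/d)})$. Removing them from \eqref{diff} gives \eqref{dwork}.

Finally, let $N$ be coprime to $\ell$ and let $\zeta$ have any order $m\mid nN$. The order of $\zeta^n$ divides $N$, so by (i) both $U(nN;q)$ and $U(N;q^n)$ vanish at $\zeta$. This gives the factor $[nN]$, and (ii) follows since $\Delta(N/d)=3$ for $d\mid N$.
\end{proof}

\subsection{Proof of Theorem \ref{main-2}}
The lemmas of this subsection also serve for Theorem~\ref{main-3}, so we treat two cases together. In the first,
$$
b=b'=6,\quad \chi(\nu)=\Bigl(\frac{-3}\nu\Bigr),\quad
c_k(a,q)=[8k+1]\frac{(aq,q/a;q^2)_k(q;q^2)_{2k}}{(aq^6,q^6/a;q^6)_k(q^2;q^2)_{2k}}q^{2k^2}.
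$$
In the second,
$$
b=1,\quad b'=2,\quad\chi(\nu)=\operatorname{sgn}\nu,\quad
c_k(a,q)=[3k+1]\frac{(aq,q/a;q^2)_k(q;q^2)_k}{(aq,q/a;q)_k(q^2;q^2)_k}q^{-\binom{k+1}2}.
$$
The letters $\nu,\nu',\lambda$ denote odd integers, and in both cases $\chi(-\nu)=-\chi(\nu)$. Put $\br x=q^{x/2}-q^{-x/2}$ and $\omega_\nu(q)=\chi(\nu)\br\nu/\br1$. Extending the earlier notation, let
$$
S(x;q)=\sum_{0\le k<x}c_k(1,q),\qquad D_n(x;q)=S(nx;q)-\omega_n(q)S(x;q^n).
$$
We start from the evaluations \cite[Lemmas 2.2 and 2.4]{GZ21}:
\begin{equation}\label{term}
\sum_{0\le k<\nu/2}c_k(q^\nu,q)=\omega_\nu(q)\qquad(\nu>0).
\end{equation}
Let $\mathcal N_L$ be the set of odd integers in $[-L,L]$, and $\mathcal J_L$ the set of non-zero integers in $(-L/2,L/2)$.

\begin{lemma}\label{lem:interp}
For every $L\ge1$ we have $\br1S(L/2;q)=\sum_{\nu\in\mathcal N_L}\chi(\nu)q^{\nu/2}\rho(\nu)$, where
$$
\rho(\nu)=C_L\frac{\prod_{j\in\mathcal J_L}\br{bj-\nu}}{\prod_{\nu'\in\mathcal N_L\setminus\{\nu\}}\br{\nu'-\nu}},\qquad
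C_L=\frac{\prod_{\nu'\in\mathcal N_L}\br{\nu'}}{\prod_{j\in\mathcal J_L}\br{bj}}.
$$
\end{lemma}

\begin{proof}
Put $y=a+1/a$, $y_x=q^x+q^{-x}$ and
$$
T(y)=\prod_{0<j<L/2}\frac{y_{bj}-y}{y_{bj}-2}\prod_{0<\nu\le L}\frac{y_\nu-2}{y_\nu-y}.
$$
For $k<L/2$, the product $c_k(a,q)T(y)$ is a constant multiple of
$$
\prod_{k<j<L/2}(y_{bj}-y)\Big/\prod_{2k<\nu\le L}(y_\nu-y),
$$
which is $O(1/y)$ at infinity. Also $c_k(a,q)$ is regular at $y=y_\nu$ when $\nu>2k$. The residues of $c_k(a,q)T(y)/(y-2)$ add up to zero, so
$$
c_k(1,q)=-\sum_{2k<\nu\le L}c_k(q^\nu,q)\frac{\Res_{y_\nu}T}{\br\nu^2}.
$$
From $y_u-y_x=\br{u-x}\br{u+x}$ we get $-\Res_{y_\nu}T=\br{2\nu}\rho(\nu)$. Now sum over $k<L/2$, apply \eqref{term}, and use $\rho(-\nu)=-\rho(\nu)$.
\end{proof}

For a rational function $f(X)$ let $\cL(f)=\sum_\lambda\chi(\lambda)\Res_{X=\lambda}f$. For $K\ge1$ and $0<\theta<\frac12$ put
$$
Q_\theta(X)=\frac{\prod_{|i+b'\theta/b|<K/2}(X-bi)}{\prod_{|\lambda+b'\theta|\le K}(X-\lambda)},\quad
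\Gamma_K=\frac{\prod_{\lambda\in\mathcal N_K}\lambda}{\prod_{i\in\mathcal J_K}bi},\quad
W_K(\theta)=-\Gamma_K\cL(Q_\theta),
$$
where $i$ runs over integers. Finally, let $\varphi(x)=(q^{x/2}+q^{-x/2})/\br x^2$.

\begin{lemma}\label{lem:local}
Let $\xi$ be a root of unity of order $m\ge1$ coprime to $b'$. Put $q^{1/2}=\xi e^{t/2}$ and $\varepsilon=mt$. Then
$$
\chi(m)\br1S(mK/2;q)=\varepsilon S(K/2;1)+\varepsilon^3\Bigl(\Xi_K+\sum_{0<j<m/2}W_K(j/m)\varphi(b'j)\Bigr)+O(t^4),
$$
where the constant $\Xi_K$ does not depend on $m$ or $\xi$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:interp} with $L=mK$. At $t=0$, the value of $\br x$ depends only on $x$ modulo $m$, and it is zero only if $m\mid x$. In that case $\br x=xt\exp(x^2t^2/24+O(t^4))$. Every non-zero class modulo $m$ contains exactly $K$ elements of $\mathcal N_L$ and $K$ elements of $b\mathcal J_L$. The zero class contains $m\mathcal N_K$ and $mb\mathcal J_K$, and $\#\mathcal N_K=\#\mathcal J_K+2$. In particular $C_L=\Gamma_K\varepsilon^2+O(t^3)$.

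First let $\nu=m\lambda$. A pair $\pm x$ of elements of $b\mathcal J_L$ with $m\nmid x$ contributes the factor $1-\br\nu^2/\br x^2$ to $\rho(\nu)$, and such a pair in $\mathcal N_L$ contributes its reciprocal. By the count above, these factors multiply to $1+O(t^3)$. The multiples of $m$ give
$$
\rho(m\lambda)=\varepsilon\,r(\lambda)\bigl(1-2\lambda^2\varepsilon^2/24+O(t^3)\bigr),
$$
where $r(\lambda)\in\mathbb Q$ depends only on $K$ and $\lambda$. As $\chi\rho$ is even, we may replace $q^{\nu/2}$ by $\cosh(\lambda\varepsilon/2)$. So the zero class contributes
$$
\chi(m)\,\varepsilon\sum_{\lambda\in\mathcal N_K}\chi(\lambda)r(\lambda)\bigl(1+\lambda^2\varepsilon^2/24\bigr)+O(t^4).
$$
This defines $\Xi_K$, and the case $m=1$ shows that $\sum\chi(\lambda)r(\lambda)=S(K/2;1)$.

The non-zero classes are represented by $\pm b'j$ with $0<j<m/2$. Put $\theta=j/m$ and $\nu=b'j+m\lambda$. Then $\chi(\nu)=\chi(m)\chi(\lambda)$; in the second case this is because $0<2j<m$. The elements of $b\mathcal J_L$ and $\mathcal N_L$ in the class of $\nu$ are $b'j+mbi$ and $b'j+m\lambda'$, with $i$ and $\lambda'$ ranging as in the two products defining $Q_\theta$. Their factors in $\rho(\nu)/C_L$ give $-\varepsilon\Res_\lambda Q_\theta+O(t^2)$. At $t=0$ the zero class gives $\br{b'j}^{-2}$, and all other classes cancel. Hence
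$$
\rho(\nu)=-\varepsilon^3\Gamma_K\br{b'j}^{-2}\Res_\lambda Q_\theta+O(t^4).
$$
The two classes $\pm b'j$ together contribute $\chi(m)\varepsilon^3W_K(\theta)\varphi(b'j)+O(t^4)$.
\end{proof}

\begin{lemma}\label{lem:W}
Let $M=\lceil K/2\rceil$, and let $m$ and $j$ be as in Lemma~{\rm\ref{lem:local}}. If $b=6$, then $W_K(j/m)=96M^3(2M-1)A_Mw_j$ in the notation of Theorem~{\rm\ref{main-2}}. If $b=1$ and $K$ is even, then $W_K(j/m)=2M^4B_M(1)$.
\end{lemma}

\begin{proof}
Put $H(X)=\prod_{|i|<M}(X-bi)/\prod_{|\lambda|<2M}(X-\lambda)$ and $\bar c_k(X)=\lim_{q\to1}c_k(q^X,q)$. For $k<M$, the function $\bar c_kH$ has poles only at odd $\lambda$ with $2k<|\lambda|<2M$, and it is asymptotic to $\bar c_k(\infty)/X$ at infinity. We add its residues, sum over $k$, and use \eqref{term} at $q=1$. This gives $\cL(XH)=\sum_{k<M}\bar c_k(\infty)$. By induction on $M$, the latter sum equals
$$
\sum_{k<M}(8k+1)\frac{(\frac12)_{2k}}{(2k)!}=\frac{8M(2M-1)}3\frac{(\frac12)_{2M}}{(2M)!}
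\quad\text{or}\quad
\sum_{k<M}(3k+1)\frac{(\frac12)_k}{k!}=2M^2\frac{(\frac12)_M}{M!}
$$
for $b=6$ or $b=1$. Since $-\Gamma_K=(2M-1)!!^2/(b^{M-1}(M-1)!)^2$, we obtain
\begin{equation}\label{XH}
-\Gamma_K\cL(XH)=\begin{cases}96M^3(2M-1)A_M&\text{if }b=6,\\ 2M^4B_M(1)&\text{if }b=1.\end{cases}
\end{equation}

We have $\cL(f(-X))=\cL(f(X))$, so $\cL$ annihilates odd functions such as $H$. Let $\theta=j/m$. If $K$ is even, and either $b=1$ or $\theta<\frac16$, then $Q_\theta=(X+bM)H$. If $b=6$, $K$ is odd and $\theta<\frac13$, then $Q_\theta=(X-2M+1)H$. In all these cases $\cL(Q_\theta)=\cL(XH)$, and \eqref{XH} applies.

For the two remaining cases let $b=6$ and $H^*=H/(X^2-(2M+1)^2)$. There $Q_\theta$ equals
\begin{align*}
Q'&=(X+6M)(X-2M-1)(X-2M+1)H^*&&\text{($K$ even, $\theta>\tfrac16$)},\\
Q''&=(X-2M-1)(X-2M+1)(X-2M+3)H^*&&\text{($K$ odd, $\theta>\tfrac13$)}.
\end{align*}
The function $E=(X-2M+3)Q'$ has the zeros $6i$, $-M\le i<M$, and the poles $-2M-1,-2M+1,\dots,2M-5$. Thus $E(-6-X)=-E(X)$. As $\cL$ is invariant under $X\mapsto X+6$, it follows that $\cL(E)=0$. With $p_i=\cL(X^iH^*)$, this reads
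$$
3p_3+(64M^3-60M^2-4M-3)p_1=0.
$$
Therefore
\begin{align*}
\cL(XH)&=p_3-(2M+1)^2p_1=-\tfrac43M(4M-1)(4M-2)p_1,\\
\cL(Q')&=p_3-(20M^2+1)p_1=-\tfrac43M(4M-1)(4M+1)p_1,\\
\cL(Q'')&=p_3+(12M^2-12M-1)p_1=-\tfrac43M(4M-2)(4M-4)p_1.
\end{align*}
The ratios of the last two numbers to the first are the stated values of $w_j$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main-2}}]
We begin with two formulas valid in both cases, for $n,m>1$ coprime to $b'$ with $m\mid nL$. They come from applying Lemma~\ref{lem:local} to $q$ and to $q^n$.

Suppose first that $n\nmid m$. Put $g=\gcd(m,n)$, $n'=n/g>1$ and $K'=Lg/m\in\mathbb Z$. For $q^n$, the numbers $m$ and $\varepsilon$ become $m/g$ and $n'\varepsilon$. Hence
\begin{equation}\label{once}
\br1D_n(L/2;q)=\chi(m)\,\varepsilon\bigl(S(n'K'/2;1)-\chi(n')n'S(K'/2;1)\bigr)+O(t^3).
\end{equation}
If $n\mid m$, then $K=nL/m$ and $\varepsilon$ are the same for $q$ and $q^n$. The main terms, the constants $\Xi_K$ and the terms with $n\mid j$ cancel. Writing $\sum'$ for summation over $0<j<m/2$ with $n\nmid j$, we are left with
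\begin{equation}\label{thrice}
D_n(L/2;q)\equiv\omega_m(q)(1-q^m)^2\sum\nolimits'W_K(j/m)\varphi(b'j)\pmod{\Phi_m(q)^4}.
\end{equation}

Now let $b=6$. Then $1\le S(x;1)<2\sqrt3/\pi$ and $n'\ge5$, so the coefficient of $\varepsilon$ in \eqref{once} is non-zero. Formula \eqref{fourth} follows from \eqref{thrice} and Lemma~\ref{lem:W}. It remains to show that $\sum'w_j\varphi(6j)$ is non-zero at one primitive $m$-th root of unity.

Take the root with $q^3=e^{2\pi i/m}$. Then $\varphi(6j)=-\psi_j/8$, where $\psi_j=\csc^2(\pi j/m)-\sec^2(\pi j/m)$. Note that $\psi_j>0$ for $j<m/4$. With $v=m^2-(m/n)^2$, the classical cosecant and secant sums give
\begin{equation}\label{trig}
\sum\nolimits'\csc^2\frac{\pi j}m=\frac v6,\qquad\sum\nolimits'\sec^2\frac{\pi j}m=\frac v2,\qquad\sum\nolimits'\psi_j=-\frac v3.
\end{equation}
If $K$ is even, then
$$
(2K-2)\sum\nolimits'w_j\psi_j=-\frac{(2K+1)v}3-3\sum\nolimits'_{j<m/6}\psi_j<0.
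$$
If $K\ge3$ is odd, then
$$
(2K+1)\sum\nolimits'w_j\psi_j=-\frac{(2K+1)v}3-3\sum\nolimits'_{j>m/3}\psi_j\le-\frac{7v}3+\frac{3v}2<0.
$$
If $K=1$, then $\sum'w_j\psi_j=\sum'_{j<m/3}\psi_j$, and we claim that this is positive. Its first term is $\psi_1>m^2/\pi^2-2$. Its negative terms have $m/4<j<m/3$, and each exceeds $-\frac83$. There are none for $m=5$. For $m=7$ there is one, and $49/\pi^2-2>\frac83$. For $m\ge11$ there are at most $m/12+1$, and $m^2/\pi^2-2>\frac83(m/12+1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main-3}}
The passage to $q=1$ uses a standard remark. Let $F$ be an element of $\mathbb Z[q^{\pm1}]$ divided by a product of cyclotomic polynomials, and suppose that $F$ is regular at $q=1$. Since $\Phi_{p^j}(1)=p$, while $\Phi_m(1)$ is prime to $p$ for all other $m>1$, we have
\begin{equation}\label{spec}
\ord_pF(1)\ge\sum_{j\ge1}\ord_{\Phi_{p^j}}F.
\end{equation}

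\begin{proof}[Proof of Theorem {\rm\ref{main-3}}]
Take $b=1$ and $L=2N$. Let $m>1$ divide $nN_0$, and put $M=nN/m$. Grouping the factors of $B_{mM}(q)$ by classes modulo $m$ shows that $B_{nN}(q)\equiv B_M(1)\pmod{\Phi_m(q)}$.

If $n\nmid m$, then $\Phi_m(q)$ divides $D_n(N;q)$ by \eqref{once}. It also divides every $[nN]^3/[j]^2$, so \eqref{div4} holds modulo $\Phi_m(q)$.

Let $n\mid m$. Evaluating at $q=e^{2\pi i/m}$ by means of \eqref{trig}, we find that modulo $\Phi_m(q)$,
$$
\sum\nolimits'\varphi(2j)\equiv\frac v{24},\qquad
\sum_{\substack{0<j<nN\\ n\nmid j}}\frac{q^j}{(1-q^j)^2}\equiv-\frac{Mv}{12}.
$$
By the first of these, \eqref{thrice} and Lemma~\ref{lem:W} with $K=2M$,
$$
D_n(N;q)\equiv\frac{vM^4B_M(1)}{12}\,q^{(1-m)/2}[m](1-q^m)^2\pmod{\Phi_m(q)^4}.
$$
By the second, the last term of \eqref{div4}, taken with its sign, is congruent to the same expression. Here we use $[nN]/[m]\equiv M$ and $q^{(1-nN_0)/2}\equiv q^{(1-m)/2}$ modulo $\Phi_m(q)$. This proves \eqref{div4}, and the assertion on the last term follows from $v\ne0$.

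Finally, let $n=p$ and $N=p^{r-1}$. No term of \eqref{div4} has a pole at $1$ or at a root of unity of $p$-power order. By \eqref{spec}, the difference of the two sides of \eqref{p4r} is congruent modulo $p^{4r}$ to $-p^{3r}B_{p^r}(1)\Sigma$, where $\Sigma=\sum j^{-2}$ over $0<j<p^r$, $p\nmid j$. The substitution $j\mapsto2j$ gives $3\Sigma\equiv0\pmod{p^r}$. As $B_{p^r}(1)$ is $p$-integral, \eqref{p4r} follows.
\end{proof}

\section{Further Dwork-type $q$-congruences}\label{sec3}

To check (c) we use the criterion of Gordon, Hughes and Newman \cite[Theorem 1.64]{On04} for the Dedekind function $\eta(\tau)$. Suppose that $\sum r_d=-2$, and that $24$ divides both $\sum dr_d$ and $\sum(\ell/d)r_d$. Then $\prod_{d\mid\ell}\eta(d\tau)^{r_d}$ is modular of weight $-1$ on $\Gamma_0(\ell)$, and its character is the Kronecker symbol of $-\prod d^{r_d}$.

\subsection{The series with $8k+1$ and $28k+3$}
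Let $c_k(q)$ be as in \eqref{ck}, and put
\begin{multline*}
c_k^*(q)=(-1)^kq^{5k^2}\frac{(q;q^2)_{2k}^2(q;q^2)_k(q^3;q^6)_k}{(q^6;q^6)_k^2(q^2;q^2)_{4k}}\\
\times\biggl([10k+1]+\frac{q^{8k+2}[4k+1]}{(1+q^{2k+1})(1+q^{4k+1})(1+q^{4k+2})}\biggr).
\end{multline*}
Then $c_k^*(1)=\frac38(28k+3)A_k$ with $s=\frac14$ and $z=-\frac1{48}$. By \cite{GZ18} and \cite{Gui18}, respectively, both $\sum c_k(q)$ and $\sum c_k^*(q)$ are equal to
$$
\frac{(q^3;q^2)_\infty(q^3;q^6)_\infty}{(q^2;q^2)_\infty(q^6;q^6)_\infty}.
$$

\begin{theorem}\label{th:28}
Let $n>1$ be coprime to $6$, let $x>0$, and form $\Delta$ with $s=\frac14$. Modulo $\prod_{\gcd(d,6)=1}\Phi_{nd}(q)^{\Delta(x/d)}$, we have $D_n(x;q)\equiv0$ for the series \eqref{ck}, and
\begin{equation}\label{28}
\sum_{0\le k<nx}c_k^*(q)\equiv\Bigl(\frac{-3}n\Bigr)q^{(1-n)/2}[n]\sum_{0\le k<x}c_k^*(q^n).
\end{equation}
If $x=N$ is an integer coprime to $6$, both congruences also hold modulo $[nN]\prod_{d\mid N}\Phi_{nd}(q)^2$.
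\end{theorem}

\begin{proof}
Take $u_k(q)=(q^{-1}-q)c_k(q^2)$ or $u_k(q)=(q^{-1}-q)c_k^*(q^2)$. Since $(q;q^2)_k=(q;q)_{2k}/(q^2;q^2)_k$, these terms have the form \eqref{uk} with $\ell=12$, and (a) holds. The respective functions $Z$ are
$$
(X^{-4}+1+X^4)^{-2}\le\tfrac19,\qquad(X^{-4}+1+X^4)^{-1}(X^{-4}+X^4)^{-4}\le\tfrac1{48}.
$$
They are invariant under $X\mapsto1/X$, so $\gamma=0$. The sum is $\eta(2\tau)\eta(6\tau)/(\eta(4\tau)\eta(12\tau))^2$, with character $\bigl(\frac{-3}\cdot\bigr)$. Apply Theorem~\ref{main-1}(ii), and note that squaring permutes the primitive roots of unity of any odd order.
\end{proof}

In the appendix to \cite{Gui18}, Zudilin reached the case $x=1$ of \eqref{28} modulo $\Phi_n(q)^2$ only. Theorem~\ref{th:28} supplies the expected modulus $[n]\Phi_n(q)^2$.

\subsection{The series with $42k+5$}
With $Y=q^{6k}$, put
\begin{align*}
\tilde c_k(q)={}&q^{6k^2}\frac{(q^{12};q^{12})_{2k}(q^3;q^6)_k^4(q,q^5;q^6)_k^2}{(q^6;q^6)_{2k}^2(q^2,q^{10};q^{12})_k^2(q^{12};q^{12})_k^2}\cdot
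\frac{1+qY+q^2Y^2}{(1+Y^2)(1+q^3Y)(1+qY)^2}\\
&\times\frac{1+(q+q^3)Y+(1+q^2+q^4)(Y^2-qY^3)-(q^2+q^4)Y^4-q^5Y^5}{1-q}.
\end{align*}
Then $\tilde c_k(1)=\frac38(42k+5)A_k$ with $s=\frac12$ and $z=\frac1{64}$. Au \cite[Section 1 and Example 18]{Au24} proved that
$$
(1-q)\sum_{k=0}^\infty\tilde c_k(q)=\frac{(q;q^2)_\infty(q^3;q^6)_\infty}{(q^2;q^4)_\infty^2(q^{12};q^{12})_\infty^2}.
$$

\begin{theorem}
Let $n>1$ and $N\ge1$ be coprime to $6$. Then, modulo $[nN]\prod_{d\mid N}\Phi_{nd}(q)^2$,
$$
\sum_{k=0}^{nN-1}\tilde c_k(q)\equiv\Bigl(\frac{-1}n\Bigr)q^{1-n}[n]\sum_{k=0}^{N-1}\tilde c_k(q^n).
$$
\end{theorem}

\begin{proof}
Since $(q,q^5;q^6)_k=(q;q^2)_{3k}/(q^3;q^6)_k$, the term $u_k(q)=(q^{-1}-1)\tilde c_k(q)$ has the form \eqref{uk} with $\ell=12$, and (a) holds. With $w=(X^3+X^{-3})^2\ge4$ we have $Z(X)=(w-2)^2/w^4\le\frac1{64}$, so (b) holds and $\gamma=0$. The sum is
$$
\frac{\eta(\tau)\eta(3\tau)\eta(4\tau)^2}{\eta(2\tau)^3\eta(6\tau)\eta(12\tau)^2},
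$$
with character $\bigl(\frac{-1}\cdot\bigr)$. Now apply Theorem~\ref{main-1}(ii).
\end{proof}

A $q$-analogue of Van Hamme's congruence (K.2), which concerns this series for $r=1$, has recently been given in \cite{K2}.

\subsection{A series for which the cube fails}
Guo and Liu \cite{GL18} proved that
$$
\sum_{k=0}^\infty(-1)^kq^{3k^2}[6k+1]\frac{(q;q^2)_k^3}{(q^4;q^4)_k^3}=\frac{(q^3;q^2)_\infty}{(q^4;q^4)_\infty^2}.
$$
Replace $q$ by $q^8$ and multiply by $q^{-3}(1-q^8)$. The result is a modular $q$-analogue with $\ell=32$, with sum $\eta(8\tau)/(\eta(16\tau)\eta(32\tau)^2)$, and with $Z(X)=(1+X^{-16})^{-3}$. Here $\gamma=12$. By Theorem~\ref{main-1}(iii), the congruence $U(nN;q)\equiv\chi(n)U(N;q^n)$ holds modulo $\Phi_{nd}(q)^2$ for odd $d\mid N$, but not modulo $\Phi_{nd}(q)^3$. Formula \eqref{diff} gives the correction that restores the cube.

\section{Open problems and final remarks}\label{sec4}

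Theorem~\ref{main-1} converts a modular $q$-identity into congruences, but it does not produce the identity. For most of Ramanujan's series, including the one with $26390k+1103$, no such identity is known; see \cite{Au24}. Condition (b) also excludes $|z|\ge1$, and for the divergent series of Theorem~\ref{main-3} we have gone only as far as the fourth power.

Theorem~\ref{main-2} determines the exponent of $\Phi_m(q)$ in $D_n(L/2;q)$ when $m\mid nL$ and $\gcd(m,6)=1$. For the other factors in \eqref{dwork} we have proved lower bounds only, and we do not know whether they are always attained.

Some series for $1/\pi^w$ with $w\ge2$ also have modular $q$-analogues \cite{Au24}. To treat them in the same way one needs, in place of Lemma~\ref{lem:indep}, the linear independence over $\overline{\mathbb Q}$ of the corresponding sums $\sum k^jA_k$ for $0\le j\le2w$. This appears to be unknown.

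\begin{thebibliography}{99}

\bibitem{Au24} K. C. Au, $q$-Analogues of Wilf--Zeilberger seeds and Ramanujan $1/\pi^k$-formulas, arXiv:2403.04555.

\bibitem{Dw69} B. Dwork, $p$-Adic cycles, \emph{Publ. Math. IH\'ES} \textbf{37} (1969), 27--115.

\bibitem{Gui18} J. Guillera, WZ pairs and $q$-analogues of Ramanujan series for $1/\pi$, with an appendix by W. Zudilin, \emph{J. Difference Equ. Appl.} \textbf{24} (2018), 1871--1879.

\bibitem{Gu20a} V. J. W. Guo, $q$-Analogues of two ``divergent'' Ramanujan-type supercongruences, \emph{Ramanujan J.} \textbf{52} (2020), 605--624.

\bibitem{Gu20d} V. J. W. Guo, $q$-Analogues of Dwork-type supercongruences, \emph{J. Math. Anal. Appl.} \textbf{487} (2020), 124022.

\bibitem{Gu20b} V. J. W. Guo, $q$-Supercongruences modulo the fourth power of a cyclotomic polynomial via creative microscoping, \emph{Adv. Appl. Math.} \textbf{120} (2020), 102078.

\bibitem{Gu23} V. J. W. Guo, Dwork-type $q$-congruences through the $q$-Lucas theorem, arXiv:2310.15207.

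\bibitem{GL18} V. J. W. Guo and J.-C. Liu, $q$-Analogues of two Ramanujan-type formulas for $1/\pi$, \emph{J. Difference Equ. Appl.} \textbf{24} (2018), 1368--1373.

\bibitem{GZ18} V. J. W. Guo and W. Zudilin, Ramanujan-type formulae for $1/\pi$: $q$-analogues, \emph{Integral Transforms Spec. Funct.} \textbf{29} (2018), 505--513.

\bibitem{GZ19} V. J. W. Guo and W. Zudilin, A $q$-microscope for supercongruences, \emph{Adv. Math.} \textbf{346} (2019), 329--358.

\bibitem{GZ21} V. J. W. Guo and W. Zudilin, Dwork-type supercongruences through a creative $q$-microscope, \emph{J. Combin. Theory Ser. A} \textbf{178} (2021), 105362; arXiv:2001.02311.

\bibitem{HMZ21} Q.-H. Hou, Y.-P. Mu and D. Zeilberger, Polynomial reduction and supercongruences, \emph{J. Symbolic Comput.} \textbf{103} (2021), 127--140.

\bibitem{Ni21} H.-X. Ni, A $q$-Dwork-type generalization of Rodriguez-Villegas' supercongruences, \emph{Rocky Mountain J. Math.} \textbf{51} (2021), 2179--2184.

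\bibitem{On04} K. Ono, \emph{The Web of Modularity}, CBMS Regional Conf. Ser. in Math. \textbf{102}, Amer. Math. Soc., 2004.

\bibitem{Sc37} Th. Schneider, Arithmetische Untersuchungen elliptischer Integrale, \emph{Math. Ann.} \textbf{113} (1937), 1--13.

\bibitem{Sw15} H. Swisher, On the supercongruence conjectures of van Hamme, \emph{Res. Math. Sci.} \textbf{2} (2015), Art.~18.

\bibitem{WY21} X. Wang and M. Yue, A $q$-analogue of a Dwork-type supercongruence, \emph{Bull. Aust. Math. Soc.} \textbf{103} (2021), 303--310.

\bibitem{WW26} C. Wei and Q. Wang, Some Dwork-type $q$-supercongruences from a ${}_6\phi_5$ summation formula, arXiv:2608.13818.

\bibitem{Zu09} W. Zudilin, Ramanujan-type supercongruences, \emph{J. Number Theory} \textbf{129} (2009), 1848--1857.

\bibitem{Zu19} W. Zudilin, Congruences for $q$-binomial coefficients, \emph{Ann. Comb.} \textbf{23} (2019), 1123--1135.

\bibitem{K2} \emph{$q$-Analogues of Van Hamme's (K.2) supercongruence and its refinement}, preprint, arXiv:2612.20892.

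\end{thebibliography}

\end{document}
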